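\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\title{\bfseries Isolated singularities of solutions to the Yamabe equation
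in dimensions $n\ge30$: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Jiang, Wang, Xiong and Zhang recently showed that, in each dimension
$n\ge30$, the Yamabe equation of a suitable smooth metric on $\RP^n$ has a
positive solution with one isolated singularity which is bounded below at the
Fowler rate and outgrows the fundamental solution along a sequence. We give a
short proof of their theorem. We twist the flat metric along a torus action, so
that the conformal Laplacian acts on invariant functions exactly as the flat
Laplacian plus an explicit potential. The strengths of the twists enter the
equation linearly and remove all solvability conditions. Infinitely many bubbles,
with centers and scales fixed in advance, are then attached to the cylinder by one
application of the Schauder--Tychonoff theorem.
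\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $g_0$ is the round metric of sectional curvature $4$ on $\RP^n$. The
distance function of a metric $g$ is denoted by $d_g$, and its conformal Laplacian
by
\[
L_g=\Delta_g-c(n)\Scal_g,\qquad c(n)=\frac{n-2}{4(n-1)}.
\]
Our purpose is to give a new proof of the following theorem of
Han--Jiang--Wang--Xiong--Zhang \cite[Theorem~1.1]{PartII}.

\begin{theorem}\label{thm:main}
Let $n\ge30$ and $o\in\RP^n$. Then $\RP^n$ carries a smooth metric $g_\infty$, with
$g_\infty-g_0$ vanishing to infinite order at $o$, for which the equation
\begin{equation}\label{eq:yamabe}
-L_{g_\infty}u_\infty=n(n-2)u_\infty^{\frac{n+2}{n-2}}
\qquad\text{in }\RP^n\setminus\{o\}
\end{equation}
has a smooth positive solution with
\begin{equation}\label{eq:growth}
\inf_{x\ne o}\,d_{g_\infty}(x,o)^{\frac{n-2}{2}}u_\infty(x)>0
\qquad\text{and}\qquad
\limsup_{x\to o}\,d_{g_\infty}(x,o)^{n-2}u_\infty(x)=\infty.
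\end{equation}
\end{theorem}

Some comments on the theorem and on earlier work are in order.

\begin{itemize}
\item[-] For the flat metric, Caffarelli--Gidas--Spruck \cite{CGS} proved that a
positive solution is asymptotic to a radial (Fowler) solution at every nonremovable
isolated singularity. This was extended to smooth metrics by Marques \cite{M08} for
$n\le5$, by Xiong--Zhang \cite{XZ} for $n=6$, and in \cite{PartI} for $n\le29$. The
dimension range in Theorem~\ref{thm:main} is therefore optimal. The first
inequality in \eqref{eq:growth} makes $u_\infty^{4/(n-2)}g_\infty$ complete.

\item[-] The proof in \cite{PartII}, the only one known to us, adds bubbles to a
Fowler solution one at a time. Each stage continues the background, adjusts its
phase, expands a renormalized reduced energy to second order in the bubble
parameters, and shows that the new solution is again nondegenerate. None of these
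steps occurs below, and we use no result of \cite{PartI,PartII}. Apart from
textbook analysis, we quote only the nondegeneracy of the standard bubble
\cite{BE} and Tychonoff's fixed point theorem \cite{Ty}.

\item[-] Several ingredients are borrowed. The twisted metrics are those used by
Gordon \cite{Go} and Schueth \cite{Sch} to construct isospectral manifolds, and
their scalar curvature is given by the classical Kaluza--Klein formula
\cite[Chapter~9]{Besse}. Localized polynomial perturbations of the metric go back
to Brendle \cite{B} and Brendle--Marques \cite{BM}. The quadratic form in
Appendix~\ref{app:sign} comes from \cite{BM} and is the one that governs the
bubble scale in \cite{PartII}; the same threshold $30$ appears in Marques
\cite{M09}. An odd term is used to control an axial translation in
Gong--Li--Matos \cite{GLM}.

\item[-] Superposing infinitely many bubbles while adjusting a coefficient of the
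equation is an idea of Taliaferro--Zhang \cite{TZ} and Taliaferro \cite{Ta} for
the prescribed scalar curvature problem. We split the equation by the inner--outer
gluing method; see \cite{dPMPP,dPMWZ}. The cylinder serves as the model for local
solutions in \cite[Appendix~A.2]{PartII}. For the boundary Yamabe equation, Liao
\cite{Liao} adapts \cite{PartII} starting from a stationary solution, and in one
dimension inserts the bubbles simultaneously.
\end{itemize}

\subsection*{Overview of the proof}

Twist the Euclidean metric along three commuting rotations by one-forms
$\cA_1,\cA_2,\cA_3$. For invariant functions, the Yamabe equation becomes exactly
\[
\Delta u+qu+n(n-2)u^{\frac{n+2}{n-2}}=0,\qquad
q=\sum_{i=1}^3\rho_i^2|d\cA_i|^2,
\]
where $\rho_i$ is the distance to the $i$th axis of rotation. The perturbation has
order zero, and multiplying $\cA_i$ by $\sqrt b$ multiplies its potential by $b$.
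We may thus use linear combinations of three given potentials, provided that the
coefficients are positive.

We look for $u$ near the sum of the cylindrical solution and a sequence of bubbles
centered on the $x_1$-axis. By symmetry, the linearized equation has two
solvability conditions at each bubble. We exhibit three potentials whose
contributions to these conditions span $\R^2$ and have a vanishing linear
combination with positive coefficients. Small changes of these coefficients then
correct any small error, so the bubbles never have to move. The sharp restriction
$n\ge30$ enters here, through the sign of one integral. The cylinder has one
solvability condition, which two more potentials remove in the same way.

Section~\ref{sec:twist} introduces the metrics, states the gluing proposition and
derives Theorem~\ref{thm:main} from it. Section~\ref{sec:linear} solves the two
model linear problems, and Section~\ref{sec:gluing} proves the gluing proposition.
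The integral is evaluated in Appendix~\ref{app:sign}.

\medskip\noindent\textbf{Notation and constants.}
We fix $n\ge30$ and put
\[
m=\frac{n-2}2\ge14,\qquad p=\frac{n+2}{n-2}\in(1,2),\qquad
N(s)=n(n-2)\max\{s,0\}^p.
\]
Thus $mp=m+2$. With $\jy=(1+|y|^2)^{1/2}$, the standard bubble $U=\jy^{-2m}$
solves $\Delta U+N(U)=0$. For a two-form $F$ we write $|F|^2=\sum_{k<l}F_{kl}^2$.
The constant $C$ depends only on $n$ and on the cutoff functions chosen in
Section~\ref{sec:twist}. In particular, it does not depend on $j$, $J$ or $\mu_j$.

\section{Twisted metrics and the proof of the main theorem}\label{sec:twist}

We first compute the conformal Laplacian of a twisted metric. We then specify the
twists and state Proposition~\ref{prop:gluing}, from which the main theorem
follows.

For $i=1,2,3$, write $z_i=x_{2i+2}+\sqrt{-1}\,x_{2i+3}=\rho_ie^{\sqrt{-1}\theta_i}$.
Let $\T\subset O(n)$ be the torus that rotates $z_1,z_2,z_3$ independently. Let $G$
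be the group generated by $\T$ and the map $x\mapsto(x_1,-x_2,\dots,-x_n)$. It
fixes $\mathbf e=(1,0,\dots,0)$. A one-form is called \emph{admissible} if it is a
combination of $dx_1,dx_2,dx_3$ with smooth $\T$-invariant coefficients.

\begin{lemma}\label{lem:twist}
Let $\cA_1,\cA_2,\cA_3$ be admissible, and let $\lambda=(2/c(n))^{1/2}$. Then
\begin{equation}\label{eq:gamma}
\gamma=\sum_{k\notin\{4,\dots,9\}}dx_k^2
+\sum_{i=1}^3\bigl|dz_i+\sqrt{-1}\,\lambda z_i\cA_i\bigr|^2
\end{equation}
is a smooth Riemannian metric, and every smooth $\T$-invariant function $u$
satisfies
\begin{equation}\label{eq:potential}
L_\gamma u=\Delta u+qu,\qquad q:=\sum_{i=1}^3\rho_i^2|d\cA_i|^2.
\end{equation}
\end{lemma}

\begin{proof}
The coframe in \eqref{eq:gamma} is obtained from $(dx_k)$ by a smooth unipotent
matrix, so $\gamma$ is a smooth metric. By continuity it suffices to prove
\eqref{eq:potential} where $\rho_1\rho_2\rho_3\ne0$. Let $(\zeta_k)$ denote the
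coordinates $x_1,x_2,x_3,x_{10},\dots,x_n,\rho_1,\rho_2,\rho_3$. Then
$\gamma=\sum d\zeta_k^2+\sum\rho_i^2(d\theta_i+\lambda\cA_i)^2$ has the orthonormal
frame
\[
e_k=\partial_{\zeta_k}-\lambda\sum_i\cA_i(\partial_{\zeta_k})\,\partial_{\theta_i},
\qquad f_i=\rho_i^{-1}\partial_{\theta_i},
\]
with brackets
\[
[e_k,e_l]=-\lambda\sum_i\rho_i(d\cA_i)_{kl}f_i,\qquad
[e_k,f_i]=-(\partial_{\zeta_k}\log\rho_i)f_i,\qquad [f_i,f_{i'}]=0.
\]
For any orthonormal frame $(X_a)$, put $\sigma_{abc}=\gamma([X_a,X_b],X_c)$ and
$h_a=\sum_b\sigma_{abb}$. Koszul's formula gives
\[
\Delta_\gamma=\sum_a(X_aX_a-h_aX_a),\qquad
\Scal_\gamma=\sum_a(2X_ah_a-h_a^2)
-\frac12\sum_{a,b,c}\sigma_{abc}\sigma_{acb}-\frac14\sum_{a,b,c}\sigma_{abc}^2.
\]
The action of our frame on invariant functions does not depend on the $\cA_i$, and
among the brackets only $[e_k,e_l]$ does. These brackets do not contribute to $h_a$
or to $\sum\sigma_{abc}\sigma_{acb}$, because no bracket has a component along any
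$e_k$. Comparing with the flat case $\cA_i=0$, we find $\Delta_\gamma u=\Delta u$
and
\[
\Scal_\gamma=-\frac{\lambda^2}4\sum_{i,k,l}\rho_i^2(d\cA_i)_{kl}^2=-\frac q{c(n)}.
\qedhere
\]
\end{proof}

\step{The cylinder.}
We regard $\RP^n$ as the quotient of $\R^n\cup\{\infty\}$ by $\iota(x)=-x/|x|^2$.
By homogeneity we may assume that $o$ is the class of $0$ and
$g_0=(1+|x|^2)^{-2}|dx|^2$. The coordinates $(t,\theta)=(-\log|x|,x/|x|)$ identify
$\R^n\setminus\{0\}$ with $\cC=\R\times S^{n-1}$, and
$\iota(t,\theta)=(-t,-\theta)$. For $V=|x|^{-m}v$,
\begin{equation}\label{eq:cylinder}
\Delta V+N(V)=|x|^{-m-2}\bigl(\partial_t^2v+\Delta_{S^{n-1}}v-m^2v+N(v)\bigr).
\end{equation}
Let $A_n>0$ be the constant with $N(A_n)=m^2A_n$. Since $(p-1)m^2=n-2$, the
linearization of the last bracket at $v=A_n$ is
\[
P=\partial_t^2+\Delta_{S^{n-1}}+\nu^2,\qquad \nu=\sqrt{n-2}.
\]
As $2\pi/\nu<2$, we can fix nonzero functions $\eta_\pm\in C_c^\infty((1,3))$
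supported in $\{\pm\cos\nu t>0\}$. Put $\beta_\pm=\eta_\pm(t)\,dx_1$. Let $q_\pm$ be
the $\iota$-invariant function on $\cC$ that equals
$|x|^2\rho_1^2|d\beta_\pm|^2$ for $t\ge0$. It is $G$-invariant, nonnegative and not
identically zero.

\step{The bubbles.}
On a second copy of $\R^n$, with variable $y$, consider the admissible forms
\[
\alpha_1=f(|y|^2)(y_2\,dy_3-y_3\,dy_2),\qquad
\alpha_2=\tfrac12(1+y_1)^2dy_2,\qquad
\alpha_3=\tfrac12(1-y_1)^2dy_2,
\]
where
\begin{equation}\label{eq:f}
f(s)=\frac{5(n+4)}{n-10}-6s+\frac{2(n-12)}{n+6}\,s^2,
\end{equation}
and their potentials $Q_i=\rho_i^2|d\alpha_i|^2$.

Let $J\ge10$ be an integer, and choose any numbers $0<\mu_j\le e^{-j^2}$ for
$j\ge J$. Set
\[
\eps=\frac1J,\qquad r_j=e^{-j},\qquad R_j=\frac1{j\mu_j},\qquad \kappa_j=j\mu_j^m.
\]
Near $r_j\mathbf e$ we use the coordinate $y$ defined by
\[
x=r_j(\mathbf e+\mu_jy).
\]
This change of variables commutes with $G$. The ball $D_j=\{|y|<2R_j\}$ has radius
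$2r_j/j$ in $x$, and lies in $\{|t-j|<1/2\}$. So the $D_j$ are disjoint from each
other and from the supports of $\beta_\pm$.

Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on
$[3/2,\infty)$, and put
\[
\chi_j(y)=\eta(|y|/R_j),\qquad Q_{ij}=\rho_i^2|d(\chi_j\alpha_i)|^2,
\]
computed in the coordinate $y$. Each element of $G$ preserves $\chi_j\alpha_i$ up
to sign, so $Q_{ij}$ and $Q_i$ are $G$-invariant. The coefficients of $\alpha_i$
have degree at most five. Hence
\begin{equation}\label{eq:Qbounds}
0\le Q_{ij},Q_i\le C\jy^{10},\qquad
Q_{ij}=Q_i\ \text{ for }|y|\le R_j,\qquad
\kappa_jR_j^{12}=j^{-11}\mu_j^{m-12}\le\mu_j^2.
\end{equation}

Let $\alpha_{ij}$ be the form $\chi_j\alpha_i$ pulled back to the variable $x$.
Given positive numbers $b_0^\pm$ and $b_j^i$, define
\begin{equation}\label{eq:forms}
\cA_i=\sum_{j\ge J}(\kappa_jb_j^i)^{1/2}\alpha_{ij}
+\delta_{i1}\sum_\pm(\eps b_0^\pm)^{1/2}\beta_\pm,\qquad i=1,2,3.
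\end{equation}
The summands have disjoint supports. Therefore, on $0<|x|\le1$, the potential in
\eqref{eq:potential} is
\begin{equation}\label{eq:q}
q=\eps|x|^{-2}q_0+\sum_{j\ge J}\frac{\kappa_j}{(r_j\mu_j)^2}\,q_j(y),
\qquad q_0:=\sum_\pm b_0^\pm q_\pm,\qquad q_j:=\sum_{i=1}^3b_j^iQ_{ij}.
\end{equation}

\begin{proposition}\label{prop:gluing}
If $J$ is large enough, depending only on $n$ and the cutoffs, there are numbers
$b_0^\pm,b_j^i\in(0,C]$ and a smooth $G$-invariant function $u$ such that
\begin{equation}\label{eq:flat}
\Delta u+qu+N(u)=0\qquad\text{for }0<|x|\le1,
\end{equation}
the function $|x|^mu$ extends to a smooth $\iota$-invariant function on $\cC$, and
\begin{equation}\label{eq:lower}
u(x)\ge\tfrac14A_n|x|^{-m},\qquad
u(r_j\mathbf e)\ge\tfrac12(r_j\mu_j)^{-m}\quad(j\ge J).
\end{equation}
\end{proposition}

The proposition is proved in Section~\ref{sec:gluing}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
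\step{Step 1. The metric.}
Take $b_0^\pm$, $b_j^i$ and $u$ from Proposition~\ref{prop:gluing}. The $k$th
derivatives of the coefficients of $\chi_j\alpha_i$ are bounded by $C_kR_j^{5-k}$.
Since $r_j\mu_jR_j=e^{-j}/j$, the last inequality in \eqref{eq:Qbounds} gives, in
the variable $x$,
\[
\|\kappa_j^{1/2}\alpha_{ij}\|_{C^k}
\le C_k\kappa_j^{1/2}R_j^6\,(je^j)^{k+1}\le C_ke^{-j^2}(je^j)^{k+1}.
\]
Thus the series \eqref{eq:forms} converges in every $C^k(\overline{B_1})$. Each
term vanishes near $0$, so the $\cA_i$ are admissible and vanish to infinite order
at $0$. They also vanish near $\partial B_1$. With $\gamma$ as in \eqref{eq:gamma},
\[
g_\infty=(1+|x|^2)^{-2}\gamma
\]
equals $g_0$ near $\partial B_1$. It therefore defines a smooth metric on $\RP^n$,
and $g_\infty-g_0$ vanishes to infinite order at $o$.

\step{Step 2. The solution.}
The function $u_\infty=(1+|x|^2)^mu=(2\cosh t)^m|x|^mu$ descends to a smooth
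positive function on $\RP^n\setminus\{o\}$. By Lemma~\ref{lem:twist} and
\eqref{eq:flat}, $-L_\gamma u=N(u)$. Conformal covariance gives \eqref{eq:yamabe}
for $0<|x|<1$, and then everywhere by continuity. Finally, $d_{g_\infty}(x,o)$ is
comparable to $|x|$ on $\overline{B_1}$. So \eqref{eq:growth} follows from
\eqref{eq:lower} and
\[
r_j^{n-2}(r_j\mu_j)^{-m}=(r_j/\mu_j)^m\ge e^{m(j^2-j)}\to\infty.\qedhere
\]
\end{proof}

The same proof shows that $g_\infty\to g_0$ in $C^\infty$ as $J\to\infty$. Since
the $\mu_j$ may be arbitrarily small, the values $u_\infty(r_j\mathbf e)$ can also
be made to exceed any given sequence.

\section{Linear estimates for the bubble and the cylinder}\label{sec:linear}

Here we solve the linearized equations at $U$ and at $A_n$ for arbitrary invariant
sources, with the coefficients of the potentials as additional unknowns. Equations
are understood in the sense of distributions. The following inequality, proved in
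Appendix~\ref{app:sign}, is the reason for the choice \eqref{eq:f}.

\begin{lemma}\label{lem:sign}
For every $n\ge30$, we have $\int_{\R^n}(2Q_1+y\cdot\nabla Q_1)\,U^2\,dy<0$.
\end{lemma}

Let $\cX\subset C^1(\R^n)$ and $\cY\subset L^\infty(\R^n)$ be the Banach spaces of
$G$-invariant functions with finite norms
\[
\|\varphi\|_\cX=\sup\bigl(\jy^2|\varphi|+\jy^3|\nabla\varphi|\bigr),\qquad
\|E\|_\cY=\|\jy^4E\|_{L^\infty}.
\]
Put $L=\Delta+N'(U)=\Delta+n(n+2)\jy^{-4}$ and
\[
Z_0=mU+y\cdot\nabla U,\qquad Z_k=\partial_kU\quad(1\le k\le n).
\]
By \cite[Lemma~A1]{BE}, the solutions of $L\varphi=0$ in $\dot H^1(\R^n)$ are
exactly the linear combinations of $Z_0,\dots,Z_n$. The $G$-invariant ones are the
combinations of $Z_0$ and $Z_1$.

\begin{lemma}\label{lem:bubble}
There is a continuous affine map $S:\cY\to\cX\times\R^3$ such that
$(\varphi,b)=S(E)$ solves
\begin{equation}\label{eq:inner}
L\varphi+\sum_{i=1}^3b^iQ_iU+E=0\qquad\text{in }\R^n,
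\end{equation}
and such that $b^1,b^2,b^3>0$ when $E=0$.
\end{lemma}

\begin{proof}
\step{Step 1. The coefficients.}
Define the bounded map $\Pi:\cY\to\R^2$ by $\Pi E=(\int EZ_0,\int EZ_1)$. We have
$Q_iU\in\cY$ by \eqref{eq:Qbounds}, and integration by parts gives
\[
-2\Pi(Q_iU)=\Bigl(\int(2Q_i+y\cdot\nabla Q_i)U^2,\ \int(\partial_1Q_i)U^2\Bigr).
\]
Now $Q_1$ is even in $y_1$, while $Q_2=\rho_2^2(1+y_1)^2$ and
$Q_3=\rho_3^2(1-y_1)^2$. By Lemma~\ref{lem:sign}, the three vectors are
\[
(-k_1,0),\qquad(k_2,k_3),\qquad(k_2,-k_3),
\]
with $k_1>0$, $k_2=\int\rho_2^2(4+6y_1^2)U^2>0$ and $k_3=2\int\rho_2^2U^2>0$. Hence
the linear map $b\mapsto\Pi(\sum b^iQ_iU)$ is onto $\R^2$, and its kernel contains
the positive vector $b_*=(2k_2/k_1,1,1)$. Let $M$ be a linear right inverse, and
set $b=b_*-M\Pi E$. Then
\[
\widetilde E:=\sum_ib^iQ_iU+E\in\ker\Pi.
\]

\step{Step 2. The function.}
Let $\Gamma=(-\Delta)^{-1}$ be the Newtonian potential. For $2<a<n$ we have the
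standard estimate
\begin{equation}\label{eq:newton}
|h|\le\jy^{-a}\quad\Longrightarrow\quad
|\Gamma h|+\jy|\nabla\Gamma h|\le C_a\jy^{2-a}.
\end{equation}
So $\Gamma:\cY\to\cX$ is bounded. The operator $Kh=N'(U)\Gamma h$ maps the unit ball
of $\cY$ to an equicontinuous family bounded by $C\jy^{-6}$. It is therefore
compact on $\cY$.

If $h=Kh$, repeated use of \eqref{eq:newton} gives $h=O(\jy^{-a})$ for every $a<n$.
Then $h\in L^{2n/(n+2)}$, so $\Gamma h\in\dot H^1$, and $L\Gamma h=0$. Hence
$\Gamma h\in\operatorname{span}\{Z_0,Z_1\}$ and $\dim\ker(I-K)\le2$. By the Fredholm
alternative, the range of $I-K$ has codimension at most two. On the other hand,
$\Gamma(N'(U)Z_k)=Z_k$, so Fubini's theorem gives $\Pi(I-K)=0$. As $\Pi$ is onto,
the range of $I-K$ equals $\ker\Pi$, and $I-K$ has a bounded linear right inverse
there. Use it to solve $(I-K)h=\widetilde E$, and put $\varphi=\Gamma h$. Then
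$L\varphi=-\widetilde E$.
\end{proof}

Let $\cX_0\subset C^1(\cC)$ and $\cY_0\subset L^\infty(\cC)$ be the Banach spaces of
functions invariant under both $G$ and $\iota$, with finite norms
\[
\|\varphi\|_{\cX_0}=\sup e^{|t|/2}\bigl(|\varphi|+|\nabla\varphi|\bigr),\qquad
\|E\|_{\cY_0}=\|e^{|t|/2}E\|_{L^\infty}.
\]
Gradients and integrals on $\cC$ refer to the product metric.

\begin{lemma}\label{lem:cylinder}
There is a continuous affine map $S_0:\cY_0\to\cX_0\times\R^2$ such that
$(\varphi,b)=S_0(E)$ solves
\begin{equation}\label{eq:outer}
P\varphi+A_n(b^+q_++b^-q_-)+E=0\qquad\text{on }\cC,
\end{equation}
and such that $b^+,b^->0$ when $E=0$.
\end{lemma}

\begin{proof}
\step{Step 1. The coefficients.}
Put $\Pi_0E=\int_\cC E\cos\nu t$. The choice of $\eta_\pm$ gives
$\pm\Pi_0q_\pm>0$. Take
\[
b^-=1,\qquad b^+=-\frac{\Pi_0(A_nq_-+E)}{A_n\Pi_0q_+}.
\]
Then $b^+>0$ for $E=0$, and $\widetilde E:=A_n(b^+q_++b^-q_-)+E$ lies in
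$\ker\Pi_0$.

\step{Step 2. The function.}
Write $\widetilde E=\overline E(t)+E^\perp$, where $\overline E$ is the mean over
$S^{n-1}$. By $\iota$-invariance, $\overline E$ is even. Define
\[
\overline\varphi(t)=-\frac1\nu\int_{|t|}^\infty
\sin\bigl(\nu(s-|t|)\bigr)\overline E(s)\,ds.
\]
Its right derivative at $0$ is $\int_0^\infty\overline E(s)\cos\nu s\,ds=0$. Hence
$P\overline\varphi=-\overline E$ on the whole line. Clearly
$|\overline\varphi|\le Ce^{-|t|/2}\|\widetilde E\|_{\cY_0}$.

For the other part we use the heat semigroups. The first nonzero eigenvalue of
$S^{n-1}$ is $n-1$, so $e^{s\Delta_{S^{n-1}}}$ has norm at most $Ce^{-(n-1)s}$ on
bounded functions of mean zero. The operator $e^{s\partial_t^2}$ preserves order
and multiplies $e^{\pm t/2}$ by $e^{s/4}$. Therefore
$e^{sP}=e^{(n-2)s}e^{s\partial_t^2}e^{s\Delta_{S^{n-1}}}$ satisfies
\[
|e^{sP}E^\perp|\le Ce^{-3s/4}e^{-|t|/2}\|\widetilde E\|_{\cY_0}.
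\]
It follows that $\varphi=\overline\varphi+\int_0^\infty e^{sP}E^\perp ds$ is
invariant, solves $P\varphi=-\widetilde E$, and is bounded by
$Ce^{-|t|/2}\|\widetilde E\|_{\cY_0}$. Interior $W^{2,2n}$ estimates
\cite[Theorem~9.11]{GT} show that $\varphi\in C^1$ and give the same bound for
$\nabla\varphi$.
\end{proof}

\section{Proof of the gluing proposition}\label{sec:gluing}

We rewrite \eqref{eq:flat} as one equation of type \eqref{eq:outer}, coupled with
one equation of type \eqref{eq:inner} for each bubble. All the sources turn out to
be $O(1/J)$.

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
\step{Step 1. The system.}
Let $\cB_0\subset\cX_0\times\R^2$ and $\cB\subset\cX\times\R^3$ be closed balls
centered at $S_0(0)$ and $S(0)$. By Lemmas~\ref{lem:bubble} and
\ref{lem:cylinder}, we can fix their radii, independently of $J$, so that all
components of $b$ are positive on them. The unknown is a point
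\[
\bigl((\varphi_0,b_0),(\varphi_j,b_j)_{j\ge J}\bigr)
\in\cK:=\cB_0\times\prod_{j\ge J}\cB.
\]
It determines $q_0$, $q_j$ and $q$ by \eqref{eq:q}. Put
\[
v=A_n+\eps\varphi_0,\qquad \xi_j=U+\kappa_j\varphi_j,\qquad
u=|x|^{-m}v+\sum_{j\ge J}(r_j\mu_j)^{-m}(\chi_j\xi_j)(y)
\]
for $0<|x|\le1$. For large $J$ we have $A_n/2\le v\le2A_n$. On $D_j$,
\begin{equation}\label{eq:W}
(r_j\mu_j)^mu=W_j+\chi_j\xi_j,\qquad
W_j:=\mu_j^m|\mathbf e+\mu_jy|^{-m}v,\qquad
C^{-1}\mu_j^m\le W_j\le C\mu_j^m.
\end{equation}
Define the following functions of $y$; the second is supported in $D_j$:
\begin{align*}
E_j={}&\sum_ib_j^i(Q_{ij}-Q_i)U+\kappa_jq_j\varphi_j\\
&+\kappa_j^{-1}\mathbf 1_{D_j}
\bigl[N(W_j+\xi_j)-N(W_j)-N(U)-\kappa_jN'(U)\varphi_j\bigr],\\
H_j={}&\kappa_jq_jW_j+2\nabla\chi_j\cdot\nabla\xi_j+\xi_j\Delta\chi_j\\
&+\bigl[N(W_j+\chi_j\xi_j)-N(W_j)\bigr]
-\chi_j\bigl[N(W_j+\xi_j)-N(W_j)\bigr].
\end{align*}
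Let $E_0$ be the $\iota$-invariant function on $\cC$ given for $t\ge0$ by
\[
E_0=\eps q_0\varphi_0
+\eps^{-1}\bigl[N(v)-N(A_n)-\eps N'(A_n)\varphi_0\bigr]
+\eps^{-1}\sum_{j\ge J}\Bigl(\frac{|x|}{r_j\mu_j}\Bigr)^{m+2}H_j.
\]
All these functions are $G$-invariant. Using $\Delta U=-N(U)$, we obtain on $D_j$,
with derivatives on the right taken in $y$,
\begin{align*}
(r_j\mu_j)^{m+2}\bigl(\Delta u+qu+N(u)\bigr)
&=\Delta W_j+N(W_j)+H_j\\
&\qquad+\chi_j\bigl[\Delta\xi_j+\kappa_jq_j\xi_j+N(W_j+\xi_j)-N(W_j)\bigr],\\
\Delta\xi_j+\kappa_jq_j\xi_j+N(W_j+\xi_j)-N(W_j)
&=\kappa_j\Bigl[L\varphi_j+\sum_ib_j^iQ_iU+E_j\Bigr].
\end{align*}
Together with \eqref{eq:cylinder}, this gives on $0<|x|<1$ the identity
\begin{equation}\label{eq:split}
\begin{aligned}
\Delta u+qu+N(u)={}&\eps|x|^{-m-2}\bigl[P\varphi_0+A_nq_0+E_0\bigr]\\
&+\sum_{j\ge J}\frac{\kappa_j\chi_j}{(r_j\mu_j)^{m+2}}
\Bigl[L\varphi_j+\sum_ib_j^iQ_iU+E_j\Bigr].
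\end{aligned}
\end{equation}
Every bracket in \eqref{eq:split} vanishes at a fixed point of the map
\[
\cT\bigl((\varphi_0,b_0),(\varphi_j,b_j)_{j\ge J}\bigr)
=\bigl(S_0(E_0),(S(E_j))_{j\ge J}\bigr).
\]

\step{Step 2. The inner sources.}
We claim that, uniformly on $\cK$,
\begin{equation}\label{eq:Ej}
\|E_j\|_\cY\le C/j\le C\eps.
\end{equation}
By \eqref{eq:Qbounds}, the first two terms of $E_j$ have norms at most
$CR_j^{16-n}$ and $C\kappa_jR_j^{12}$, and both are $O(1/j)$. Since $1<p<2$,
\begin{equation}\label{eq:holder}
|N'(s)-N'(s')|\le C|s-s'|^{p-1}\qquad(s,s'\in\R).
\end{equation}
The bracket in $E_j$ is the sum of
\[
I_1=N(U+W_j)-N(U)-N(W_j),\qquad
I_2=N(U+W_j+\kappa_j\varphi_j)-N(U+W_j)-\kappa_jN'(U)\varphi_j.
\]
On $D_j$ we have $W_j\le C\kappa_j/j$, $|\varphi_j|\le C\jy^{-2}$ and
$\mu_j\jy\le3/j$. Integrating \eqref{eq:holder} and using $m(p-1)=2$, we get
\begin{align*}
|I_1|&\le CU^{p-1}W_j\le Cj^{-1}\kappa_j\jy^{-4},\\
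|I_2|&\le C(W_j+\kappa_j|\varphi_j|)^{p-1}\kappa_j|\varphi_j|
\le Cj\mu_j^2\,\kappa_j\jy^{-2}\le Cj^{-1}\kappa_j\jy^{-4}.
\end{align*}
This proves \eqref{eq:Ej}.

\step{Step 3. The outer source.}
We claim that, uniformly on $\cK$,
\begin{equation}\label{eq:E0}
|E_0|\le C\eps e^{-|t|}.
\end{equation}
The first term of $E_0$ satisfies this bound because $q_\pm$ have compact support.
The second is at most $C\eps\varphi_0^2$ by Taylor's formula, so it does too.

By \eqref{eq:Qbounds} and \eqref{eq:W}, the first term of $H_j$ is at most
$C\kappa_jR_j^{10}\mu_j^m\le Cj^2\mu_j^{m+4}$. The sum of the other terms is
supported in $R_j\le|y|\le2R_j$. On this annulus,
\[
|\xi_j|+R_j|\nabla\xi_j|\le C\bigl(R_j^{-2m}+\kappa_jR_j^{-2}\bigr)
\le Cj^3\mu_j^{m+2},
\qquad (W_j+|\xi_j|)^{p-1}\le C\mu_j^2.
\]
Consequently
\[
|H_j|\le Cj^2\mu_j^{m+4}+C(R_j^{-2}+\mu_j^2)\,j^3\mu_j^{m+2}\le Cj^5\mu_j^{m+4}.
\]
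On $D_j$, where $|t-j|<1/2$, the last term of $E_0$ is therefore at most
$CJj^5\mu_j^2\le Cj^6e^{-2j^2}\le C\eps e^{-t}$. This proves \eqref{eq:E0}.

\step{Step 4. The fixed point.}
By \eqref{eq:Ej}, \eqref{eq:E0} and the continuity of $S$ and $S_0$ at $0$, we have
$\cT(\cK)\subset\cK$ for large $J$. Give each function space the topology of $C^1$
convergence on compact sets, and give $\cK$ the product topology. Then $\cK$ is a
nonempty closed convex subset of a Fr\'echet space.

The map $\cT$ is continuous. Indeed, $E_j$ involves $\varphi_0$ and $\varphi_j$ only
through their restrictions to $D_j$, and its first term is linear in $b_j$. So
along a convergent sequence in $\cK$, each $E_j$ converges in $\cY$. The sources
$E_0$ converge locally uniformly, and hence in $\cY_0$, since \eqref{eq:E0} decays
faster than $e^{-|t|/2}$.

The set $\cT(\cK)$ is relatively compact. Indeed, by \eqref{eq:inner},
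\eqref{eq:outer} and interior estimates, each of its function components is bounded
in $W^{2,2n}_{\rm loc}$, which embeds compactly in $C^1_{\rm loc}$.

The closed convex hull of $\cT(\cK)$ is thus a compact convex subset of $\cK$ that
$\cT$ maps into itself. Tychonoff's theorem \cite{Ty} states that a continuous
self-map of a nonempty compact convex set in a locally convex Hausdorff space has a
fixed point. At such a point, \eqref{eq:split} shows that $u$ solves
\eqref{eq:flat} in the sense of distributions. The numbers $b_0^\pm,b_j^i$ lie in
$(0,C]$ by the choice of $\cB_0$ and $\cB$.

\step{Step 5. Lower bounds and regularity.}
Since $\jy^{-2}=U^{1/m}$, Young's inequality and \eqref{eq:W} give on $D_j$, for
large $J$,
\[
\kappa_j|\varphi_j|\le Cj\mu_j\,(\mu_j^m)^{1-1/m}U^{1/m}
\le Cj\mu_j(\mu_j^m+U)\le\tfrac12(W_j+U).
\]
Hence $W_j+\chi_j\xi_j\ge\frac12(W_j+\chi_jU)$. Outside the balls $D_j$ we have
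$u=|x|^{-m}v$. As $v\ge A_n/2$ and $U(0)=1$, both inequalities in \eqref{eq:lower}
follow.

The function $u$ is positive and $C^1$, and $q$ is smooth away from $0$. So $u$ is
smooth on $0<|x|<1$ by elliptic regularity. For $0\le t<1$ we have $|x|^mu=v$. The
function $v$ is positive and $\iota$-invariant, and for $|t|<1$ its equation
\eqref{eq:outer} reads $\partial_t^2v+\Delta_{S^{n-1}}v-m^2v+N(v)=0$. Thus $v$ is
smooth across $t=0$, and the $\iota$-invariant extension of $|x|^mu$ is smooth on
$\cC$.
\end{proof}

\appendix
\section{The sign of the scaling integral}\label{app:sign}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Put $s=|y|^2$, $\varrho=y_2^2+y_3^2$ and $\vartheta=y_2\,dy_3-y_3\,dy_2$. Then
$d\alpha_1=2f\,dy_2\wedge dy_3+f'\,ds\wedge\vartheta$. Since
$|ds\wedge\vartheta|^2=4s\varrho$ and $(ds\wedge\vartheta)_{23}=2\varrho$, we have
\[
Q_1=4\rho_1^2\bigl[f^2+\varrho\,(2ff'+sf'^2)\bigr].
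\]
On the sphere $|y|^2=s$, the means of $\rho_1^2$ and $\rho_1^2\varrho$ are $2s/n$
and $4s^2/(n(n+2))$. Writing $f=a_1+a_2s+a_3s^2$, we find that the mean of $Q_1$ is
\[
\frac{8s}{n(n+2)}\bigl[(n+2)f^2+4sff'+2s^2f'^2\bigr]
=\frac8{n(n+2)}\sum_{k,l=1}^3(n+2kl)\,a_ka_l\,s^{k+l-1}.
\]
The operator $2+y\cdot\nabla$ commutes with spherical means and multiplies
$s^{k+l-1}$ by $2(k+l)$. The integral in the lemma is therefore
$16\Sigma/(n(n+2))$, where
\[
\Sigma=\sum_{k,l=1}^3(k+l)(n+2kl)\,a_ka_l\,M_{k+l},\qquad
M_k=\int_{\R^n}|y|^{2k-2}U^2\,dy.
\]
In terms of the beta function,
$M_k=\frac12|S^{n-1}|\,B(\frac n2+k-1,\frac n2-k-1)$ for $2\le k\le6$. Hence
\[
\frac{M_3}{M_2}=\frac{n+2}{n-8},\qquad
\frac{M_4}{M_3}=\frac{n+4}{n-10},\qquad
\frac{M_5}{M_4}=\frac{n+6}{n-12},\qquad
\frac{M_6}{M_5}=\frac{n+8}{n-14}.
\]
Insert the coefficients from \eqref{eq:f}, and list the terms in the order
$(k,l)=(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$, $(2,3)$, $(3,3)$, counting off-diagonal
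terms twice. This gives
\begin{align*}
\frac\Sigma{M_4}
&=\frac{50(n+4)(n-8)}{n-10}-180(n+4)+\frac{80(n+4)(n-12)}{n-10}\\
&\qquad+144(n+8)-120(n+12)+\frac{24(n+18)(n+8)(n-12)}{(n+6)(n-14)}\\
&=-2n-20-\frac{840}{n-10}+\frac{96(23n+30)}{(n+6)(n-14)}\\
&=-\frac{2\bigl[(n-30)^2+20\bigr]}{n-10}-\frac{24(n-30)(5n+18)}{(n+6)(n-14)},
\end{align*}
which is negative for all $n\ge30$.
\end{proof}

\end{document}
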